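\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Stable systolic inequalities and class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Gromov proved in 1983 that when a cup product of $m$ classes is
nonzero in the top degree of a closed oriented manifold, the product
of the corresponding stable systoles is at most a constant times the
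volume.  V.~Bangert and M.~Katz estimated in 2003 how the constant
depends on the Betti numbers, and left open whether their estimate is
optimal.  We find the optimal dependence for $m\ge3$ classes of any
fixed degrees $\ge2$: if the Betti numbers in these degrees are at
most $b$, the best constant has order exactly $b^{m-1}$.  The lower
bound follows Katz's idea of choosing a dense lattice first, and then
installing it as the integer lattice in cohomology.  His
Conway--Thompson lattices are replaced by the rings of integers of a
totally real class field tower, and the cup product becomes the trace
form.  The resulting manifolds are arithmetic twists of connected sums
of products of spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Gromov's inequality, Bangert--Katz problem, and main theorem}

Let $k=k_1+\dots+k_m$ be a partition.  A closed connected oriented
smooth $k$-manifold $X$ will be said to have \emph{type}
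$(k_1,\dots,k_m)$ if there are classes $a_j\in H^{k_j}(X,\R)$ with
$a_1\cup\dots\cup a_m\ne0$.  M.~Gromov \cite[7.4.C]{Gro} showed that
every metric $g$ on such a manifold satisfies
\begin{equation}\label{gromov}
\prod_{j=1}^m\stsys_{k_j}(g)\le C\,\vol(g),
\end{equation}
where $C$ depends only on the partition and on the Betti numbers
$b_{k_j}=b_{k_j}(X)$.  The stable systoles $\stsys_p$ are defined in
Section~\ref{norms}.

V.~Bangert and M.~Katz \cite[Theorem~2.1]{BK} made the dependence
explicit.  For a closed manifold of any dimension whose group
$H^k(X,\R)$ is nonzero and spanned by products of classes of degrees
$k_1,\dots,k_m$, they proved
\begin{equation}\label{bk}
\prod_{j=1}^m\stsys_{k_j}(g)\le
C(k)\,\Big(\prod_{j=1}^m b_{k_j}(1+\log b_{k_j})\Big)\stsys_k(g).
\end{equation}
They left open whether the dependence on the Betti numbers in
\eqref{bk} is optimal \cite[Section~2]{BK}.  For $m=2$ they obtained a
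linear bound under a nondegeneracy assumption, and observed that flat
tori of growing dimension rule out anything better.  We are concerned
with three or more factors.

\begin{theorem}\label{main}
Let $m\ge3$ and $k_1,\dots,k_m\ge2$.  There is a constant $C=C(k)>0$
such that
\begin{equation}\label{maineq}
C^{-1}b^{m-1}\le\sup_{X,\,g}\;
\frac{\prod_{j=1}^m\stsys_{k_j}(g)}{\vol(g)}\le C\,b^{m-1}
\qquad\text{for all } b\ge2^{m+1}.
\end{equation}
The supremum is over all manifolds $X$ of type $(k_1,\dots,k_m)$ with
$b_{k_j}(X)\le b$ for every $j$, and over all smooth metrics $g$ on
$X$.  The lower bound is obtained on simply connected manifolds.
\end{theorem}

For example, the best constant in the inequality
$\stsys_2^3\le C\vol$ for $6$-manifolds with a nonzero triple product
on $H^2$ is of order $b_2^2$.  The theorem is proved in
Section~\ref{last}.  Its upper bound is a case of the following
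inequality, which holds for all partitions.

\begin{theorem}\label{upper}
Let $(X,g)$ be a closed Riemannian manifold and let $k=k_1+\dots+k_m$
with $k_j\ge1$.  Let $h\in H_k(X,\R)$ be an integer class such that
$\langle a_1\cup\dots\cup a_m,h\rangle\ne0$ for some
$a_j\in H^{k_j}(X,\R)$.  Then the stable norm $\|h\|$ satisfies
\begin{equation}\label{uppereq}
\prod_{j=1}^m\stsys_{k_j}(g)\le
\frac{k!}{k_1!\cdots k_m!}\;b_{k_1}\cdots b_{k_{m-1}}\,\|h\|.
\end{equation}
\end{theorem}

Under the hypothesis of \eqref{bk}, every nonzero integer class $h$ is
admissible, and the parts may be taken in any order.  So all the
logarithms in \eqref{bk}, and the largest of the Betti numbers, can be
deleted.  On a connected oriented $k$-manifold we have $\stsys_k=\vol$.
Hence Theorem~\ref{main} shows that the remaining order $b^{m-1}$ is
optimal in \eqref{bk} as well as in \eqref{gromov}.  In many cases the
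optimality holds for each Betti number separately.

\begin{theorem}\label{multi}
Let $m\ge3$ and $k_1,\dots,k_m\ge2$, and assume that no part is the
sum of two or more of the other parts.  Let
$2m\le\beta_1\le\dots\le\beta_m$, with $\beta_i=\beta_j$ whenever
$k_i=k_j$.  If the supremum in \eqref{maineq} is taken over the
manifolds with $b_{k_j}(X)\le\beta_j$ for every $j$, then it lies
between $C^{-1}\beta_1\cdots\beta_{m-1}$ and
$C\beta_1\cdots\beta_{m-1}$, where $C=C(k)$.
\end{theorem}

The closest earlier upper bound is \cite[Theorem~2.7]{BK}, which gives
the constant $C(k)\,(b(1+\log b))^{m-1}$ in \eqref{gromov} when all
the parts are equal.  Further estimates, based on lattice transference
and on the comass of wedge products, appear in \cite{GHK,HK,Ku}.
M.~Brunnbauer \cite{Br} proved that for equal parts the best constant
of a given manifold depends only on its integral multilinear
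intersection form.  In the opposite direction, Katz \cite{Ka} showed
that the conformal $2$-systole of the blown-up projective plane can be
polynomially large in $b_2$, assuming surjectivity of the period map.
That assumption was later removed \cite{Ha,Sc}.  Our construction takes
its plan from \cite{Ka}.  We know of no earlier example in which the
constant in \eqref{gromov} or \eqref{bk} grows faster than linearly
in~$b$.

\begin{question}\label{mixed}
What is the optimal order when some, but not all, of the parts are
equal to $1$?  For such partitions we prove only the upper bound
\eqref{uppereq}.  The partition $(1,\dots,1)$ is treated in
Section~\ref{ones}.
\end{question}

\begin{question}
For the partition $(2,\dots,2)$, can the order $b^{m-1}$ be reached by
K\"ahler metrics?
\end{question}

The paper is arranged as follows.  Section~\ref{idea} introduces the
lattices, states the properties of our examples, and outlines their
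construction.  Section~\ref{norms} recalls the stable norm and the
successive minima.  Section~\ref{cap} proves Theorem~\ref{upper}, and
Section~\ref{ones} discusses classes of degree one.
Section~\ref{algebra} builds a cohomology algebra from the trace form.
Sections~\ref{pullback} and~\ref{surgery} realize it by a manifold,
without introducing denominators.  Sections~\ref{hopf}
and~\ref{metric} produce the metric.  Section~\ref{last} combines the
estimates.

\section{Golod--Shafarevich lattices and idea of proof}\label{idea}

In \cite{Ka}, the order of the usual argument is reversed.  One starts
with a lattice having no short vectors, places it in cohomology in a
way compatible with the cup product, and only then looks for a metric.
For a bilinear cup product, compatibility amounts to unimodularity,
and the Conway--Thompson lattices \cite[II.9.5]{MH} are available.  For
longer products we need a dense lattice on which a prescribed
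multilinear form is integral.  A lattice closed under multiplication
provides this.

\begin{theorem}[Golod--Shafarevich, see \cite{Ro}]\label{GS}
There are totally real number fields $F_1\subset F_2\subset\cdots$
with $[F_i:\Q]=2^i$ and $|\disc F_i|^{1/2^i}\le\delta$, where
$\delta=6229$.
\end{theorem}

Indeed, the field
$F_1=\Q(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$, of
discriminant $38798760<\delta^2$, has an infinite $2$-class field
tower \cite{Ro}.  An infinite pro-$2$ group has a descending chain of
open subgroups, each of index $2$ in the preceding one.  The fixed
fields are unramified over $F_1$ at all places.  They are therefore
totally real, with the same root discriminant as $F_1$.  The use of
such towers to obtain dense packings goes back to S.~Litsyn and
M.~Tsfasman \cite{LT}, see also \cite[Chapter~8]{CS}.

Let $K$ be one of these fields, $d$ its degree, $\OO$ its ring of
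integers, and $\Sigma$ its set of real embeddings.  Then
$K\otimes\R=\R^\Sigma$, and the standard basis $(e_\sigma)$ consists
of orthogonal idempotents.  The lattice dual to $\OO\subset\R^\Sigma$
is the inverse different
$\OO^\vee=\{y\in K\mid \Tr_{K/\Q}(y\OO)\subset\Z\}$.

\begin{lemma}\label{l1}
Every nonzero $y\in\OO^\vee$ satisfies
$\sum_{\sigma\in\Sigma}|\sigma(y)|\ge d/\delta$.
\end{lemma}

\begin{proof}
The fractional ideal $\OO^\vee$ has norm $|\disc K|^{-1}$.  Hence
$\prod_\sigma|\sigma(y)|\ge\delta^{-d}$, and we apply the inequality
of arithmetic and geometric means.
\end{proof}

On the other hand, the tensor
\begin{equation}\label{tensor}
\sum_{\sigma\in\Sigma}e_\sigma\otimes\dots\otimes e_\sigma
\qquad(m\text{ factors})
\end{equation}
has $\ell^1$-norm only $d$.  It lies in $(\OO^\vee)^{\otimes m}$,
because its value on $t_1\otimes\dots\otimes t_m$ is the trace of
$t_1\cdots t_m$.  Thus a vector of the tensor power can be shorter
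than all decomposable vectors by a factor $d^{m-1}/\delta^m$.  For two
factors, a phenomenon of this kind was derived by R.~Steinberg from
the Conway--Thompson lattices \cite[II.9.6]{MH}.

We will make \eqref{tensor} the fundamental class of a manifold.  For
a subset $I\subset\{1,\dots,m\}$ we write $k_I=\sum_{j\in I}k_j$.

\begin{theorem}\label{examples}
Let $m\ge3$ and $k_1,\dots,k_m\ge2$.  Let
$K_1\subset\dots\subset K_{m-1}=K_m$ be fields from Theorem~\ref{GS},
not necessarily distinct, of degrees $d_1,\dots,d_m$.  Put
$d(I)=d_{\max I}$.  There is a simply connected manifold $X$ of type
$(k_1,\dots,k_m)$ such that
\begin{equation}\label{betti}
b_p(X)\le\sum_{I:\,k_I=p}d(I)\qquad(0<p<k).
\end{equation}
For every $\varepsilon>0$ it carries a smooth metric $g$ with
\begin{equation}\label{estimates}
\vol(g)\le(1+\varepsilon)\,d_m,\qquad
\stsys_p(g)\ge\frac{1-\varepsilon}{\delta}\,\min_{I:\,k_I=p}d(I)
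\end{equation}
for all $0<p<k$ such that $b_p(X)\ne0$.
\end{theorem}

When all the fields equal $K$, the real cohomology ring of $X$ is that
of a connected sum of $d$ copies of $S^{k_1}\times\dots\times
S^{k_m}$, one for each $\sigma\in\Sigma$.  The metric imitates such a
sum formed from spheres of unit volume.  However, the classes of the
individual spheres are irrational, and the integer lattice lies in the
position of $\OO^\vee$.

The proof has two steps.  The \emph{topological} step replaces the
classification of indefinite forms in \cite{Ka}.  It realizes the
trace form by a manifold with few homology classes, so that no
unwanted short vector can appear.  The \emph{metric} step replaces the
surjectivity of the period map.  It forces the stable norm to dominate
the $\ell^1$-norm of Lemma~\ref{l1}, up to a factor close to~$1$.

\section{Stable norm and successive minima}\label{norms}

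Let $(X,g)$ be a closed Riemannian manifold.  The \emph{stable norm}
$\|u\|$ of $u\in H_p(X,\R)$ is the infimum of the volumes
$\sum|r_i|\vol_p(\Delta_i)$ of real Lipschitz cycles
$\sum r_i\Delta_i$ representing $u$.  The \emph{comass}
$\|\alpha\|_\infty$ of a $p$-form is its largest value on an
orthonormal $p$-frame.  For $a\in H^p(X,\R)$, let $\|a\|^*$ be the
infimum of the comasses of the closed forms representing $a$.  The
norms $\|\;\|$ and $\|\;\|^*$ are dual to each other \cite[4.10]{Fe}.
The images $H_p(X,\Z)_\R$ and $H^p(X,\Z)_\R$ of the integral groups
are dual lattices, whose elements we call \emph{integer classes}.

For a normed lattice $L$, the successive minimum $\lambda_i(L)$ is the
least radius of a closed ball about $0$ containing $i$ independent
vectors of $L$.  If $b_p(X)>0$, the \emph{stable $p$-systole} is
\[
\stsys_p(g)=\lambda_1\big(H_p(X,\Z)_\R,\|\;\|\big).
\]
We will use the Euclidean transference theorem of W.~Banaszczyk
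\cite[Theorem~2.1]{Ban}: a lattice $L$ of rank $b$ in Euclidean space
and its dual $L^*$ satisfy
\begin{equation}\label{transf}
\lambda_1(L)\,\lambda_b(L^*)\le b.
\end{equation}

\section{Cap products and the upper bound}\label{cap}

Bangert and Katz \cite[Section~5]{BK} attach a Euclidean norm on
cohomology to a cycle whose cap product map is injective.  We perturb
their norm so that injectivity is not needed, and we use the last
successive minimum in place of the first.  The resulting estimate can
be iterated.

\begin{lemma}\label{caplemma}
Let $h\in H_k(X,\R)$, let $0<p<k$, and let $U$ be a proper subspace of
$H^p(X,\R)$.  For every $\varepsilon>0$ there is an integer class
$a\in H^p(X,\R)\setminus U$ such that
\[
\stsys_p(g)\,\|h\cap a\|\le\binom kp\,b_p(X)\,(\|h\|+\varepsilon).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\binom kp(\|h\|+\varepsilon)$.  Choose a real Lipschitz
cycle $z$ representing $h$, of volume less than $\|h\|+\varepsilon$.
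Its tangent planes, weighted by the absolute values of the
coefficients and oriented according to their signs, define a measure
$\mu$ on the bundle of oriented $k$-planes $\Pi$ in $TX$.  The total
mass of $\mu$ is $\vol_k(z)$, and $\int_z\omega=\int\omega(\Pi)\,d\mu$
for every $k$-form $\omega$.

Write $|\alpha|_\Pi$ for the Euclidean norm of the restriction of a
form $\alpha$ to $\Pi$.  If $\alpha$ has degree $p$ or $k-p$, then
$|\alpha|_\Pi^2\le\binom kp\|\alpha\|_\infty^2$.  For sufficiently
small $\eta>0$, the quadratic form
\[
Q(\alpha)=\int|\alpha|_\Pi^2\,d\mu+\eta\int_X|\alpha|^2\,d\vol
\]
on $p$-forms therefore satisfies
$Q(\alpha)\le\Lambda\|\alpha\|_\infty^2$.  For $a\in H^p(X,\R)$, let
$|a|$ be the infimum of $Q(\alpha)^{1/2}$ over closed representatives.
This quotient seminorm satisfies the parallelogram law.  It is
positive definite by the Hodge theorem, since $\eta>0$.

We have $|a|\le\Lambda^{1/2}\|a\|^*$.  Dually, every nonzero integer
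class in $H_p(X,\R)$ has Euclidean norm at least
$\Lambda^{-1/2}\stsys_p(g)$.  By \eqref{transf}, the space
$H^p(X,\R)$ is spanned by integer classes $a$ with
\begin{equation}\label{short}
|a|\le b_p(X)\,\Lambda^{1/2}/\stsys_p(g).
\end{equation}
One of them lies outside $U$.  For closed forms $\alpha\in a$ and
$\beta$ of degree $k-p$, the Cauchy--Schwarz inequality gives
\[
\Big|\int_z\alpha\wedge\beta\Big|\le
\int|\alpha|_\Pi|\beta|_\Pi\,d\mu\le
Q(\alpha)^{1/2}\Lambda^{1/2}\|\beta\|_\infty.
\]
By the duality of stable norm and comass,
$\|h\cap a\|\le\Lambda^{1/2}|a|$.  Together with \eqref{short}, this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We use induction on $m$.  For $m=1$ the claim is
$\stsys_k(g)\le\|h\|$, which holds because $h\neq0$.  For $m>1$, let
$U\subset H^{k_1}(X,\R)$ consist of the classes $a$ such that
$h\cap a$ vanishes on all products of classes of degrees
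$k_2,\dots,k_m$.  By hypothesis $U$ is a proper subspace.  Take $a$
from Lemma~\ref{caplemma}.  The class $h\cap a$ is an integer class,
and the inductive hypothesis applies to it.  Thus
\[
\begin{aligned}
\prod_{j=1}^m\stsys_{k_j}(g)
&\le\frac{(k-k_1)!}{k_2!\cdots k_m!}\,b_{k_2}\cdots b_{k_{m-1}}
\,\stsys_{k_1}(g)\,\|h\cap a\|\\
&\le\frac{k!}{k_1!\cdots k_m!}\,b_{k_1}\cdots b_{k_{m-1}}
\,(\|h\|+\varepsilon).
\end{aligned}
\]
Now let $\varepsilon\to0$.
\end{proof}

\section{Classes of degree one}\label{ones}

Theorem~\ref{main} fails for the partition $(1,\dots,1)$.  A manifold
of this type is essential with respect to its Abel--Jacobi map, and
Gromov's systolic inequality \cite[Appendix~2]{Gro} then yields
\eqref{gromov} with a constant independent of $b_1$.  Inequality
\eqref{bk} behaves differently, since the dimension of $X$ is
unrestricted.  Here the order $b^{m-1}$ is again optimal, as the
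following simple use of the tensor \eqref{tensor} shows.

\begin{proposition}
Let $m\ge2$ and let $d\ge4$ be a power of $2$.  The torus $T^{md}$ has
a metric with
$\stsys_1^m\ge(2\delta)^{-m}\,d^{m-1}\stsys_m$.
\end{proposition}

\begin{proof}
Write $T^d=\R^\Sigma/\OO^\vee$, with $K$ of degree $d$ as in
Section~\ref{idea}.  By I.~Babenko and F.~Balacheff
\cite[Corollaire~B]{BB}, on a closed manifold of dimension at least
$3$, every norm on $H_1$ is approximated by stable norms within any
factor greater than $1$.  So $T^d$ has a metric whose stable norm lies
between the $\ell^1$-norm and twice the $\ell^1$-norm.  Give
$(T^d)^m$ the product metric.  Projecting to the factors and applying
Lemma~\ref{l1}, we get $\stsys_1\ge d/\delta$.  The class
$\sum_\sigma e_\sigma\times\dots\times e_\sigma$ in $H_m$ is a nonzero
integer class.  Products of real cycles show that its stable norm is
at most $2^md$.
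\end{proof}

Consequently, for $m\ge3$ equal parts of any degree, the optimal order
of growth is now known in both \eqref{gromov} and \eqref{bk}.

\section{The trace form as a cup product}\label{algebra}

From here until the end of Section~\ref{metric}, the partition and the
fields $K_j$ are as in Theorem~\ref{examples}.  In particular
$k\ge6$.  Let $\OO_j$ be the ring of integers of $K_j$, let $\Sigma_j$
be its set of real embeddings, and let $\Tr=\Tr_{K_m/\Q}$.

Let $W_j$ be a wedge of $d_j$ spheres of dimension $k_j$.  Fix an
isomorphism $x_j\colon\OO_j\to H^{k_j}(W_j,\Z)$, and extend it
linearly over $\Q$ and $\R$.  Put $W=W_1\times\dots\times W_m$.  Then
\[
B=H^*(W,\Q)=\bigoplus_{I\subset\{1,\dots,m\}}B_I,
\qquad B_I=\bigotimes_{j\in I}K_j,
\]
where $B_I$ has degree $k_I$, and $B_IB_J=0$ if $I$ meets $J$.
Products indexed by $I$ will be taken in increasing order.  Since
$H_k(W,\Z)=\Hom(\bigotimes_j\OO_j,\Z)$, the formula
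\begin{equation}\label{tau}
\langle x_1(t_1)\cdots x_m(t_m),\tau\rangle=\Tr(t_1\cdots t_m)
\end{equation}
defines an \emph{integral} class $\tau\in H_k(W,\Z)$.

Let $A$ be the quotient of $B$ by the ideal of all $a$ such that
$\langle aa',\tau\rangle=0$ for every $a'\in B$.  By construction, $A$
satisfies Poincar\'e duality in dimension $k$.  The summand $B_I$
pairs nontrivially only with $B_{I^c}$, where $I^c$ is the complement
of $I$.  Hence $A=\bigoplus A_I$, where $A_I$ is the image of $B_I$.

\begin{lemma}\label{alg}
The algebra $A$ has the following properties.
\begin{enumerate}
\item
If $I\ne\emptyset$ and $l=\max I$, there is a linear surjection
$x_I\colon K_l\to A_I$ such that
$\prod_{j\in I}x_j(t_j)=x_I\big(\prod_{j\in I}t_j\big)$ in $A$.
\item
The map $B\to A$ is an isomorphism in degrees $\le2$.
\item
If $k$ is even, then $A^{k/2}$ is the direct sum of two isotropic
subspaces.
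\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu\colon B_I\to K_m$ denote multiplication.  Its image is $K_l$.
The pairing of $a\in B_I$ with $a'\in B_{I^c}$ is
$\pm\Tr(\nu(a)\nu(a'))$.  So $\ker\nu$ maps to zero in $A$, which
proves~(1).

For (2), note that $B^1=0$ and that $B^2$ is a sum of spaces
$B_{\{j\}}$.  Let $t\in K_j$ be nonzero, and choose $i\in\{m-1,m\}$
with $i\ne j$.  Then $t^{-1}\in K_i$.  The class $x_j(t)$ pairs to
$\pm d_m$ with the product having $t^{-1}$ in position $i$ and $1$ in
the remaining positions.

For (3), take the sum of the $A_I$ in degree $k/2$ with $1\in I$, and
the sum of those with $1\notin I$.  Neither family contains a pair of
complementary sets.
\end{proof}

The topological step is the following statement.

\begin{proposition}\label{manifold}
There are a closed simply connected oriented smooth $k$-manifold $X$
and a map $f\colon X\to W$ such that $f_*[X]=\tau$, and such that
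$f^*$ induces an isomorphism $A\to H^*(X,\Q)$.
\end{proposition}

The method is the rational surgery of D.~Sullivan
\cite[Theorem~13.2]{Su} and J.~Barge \cite{Bar}.  We give the argument
because we need the class $\tau$ itself.  Realizing an uncontrolled
multiple of $\tau$ would multiply our bound on the volume by the same
factor.

\section{An arithmetic pullback}\label{pullback}

\begin{lemma}\label{P}
There are a simply connected CW complex $P$ and a map
$\pi\colon P\to W$ such that $\pi^*$ induces an isomorphism
$A\to H^*(P,\Q)$.  Moreover, there are a closed stably framed
$k$-manifold $X$ and a map $\phi\colon X\to P$ with
$(\pi\phi)_*[X]=\tau$.
\end{lemma}

\begin{proof}
As a product of wedges of spheres, $W$ is formal.  So its minimal
Sullivan model is the minimal model of $(B,0)$.  The morphism
$(B,0)\to(A,0)$ lifts, up to homotopy, to minimal models, which are
simply connected and of finite type.  Spatial realization
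\cite[\S\S12, 17]{FHT} then gives a map $P_0\to W_\Q$ of simply
connected rational spaces, inducing $B\to A$ in cohomology.  Here
$W_\Q$ is the rationalization of $W$.  Let $P$ be a CW model of the
homotopy pullback
\[
\begin{matrix}
P&\longrightarrow&P_0\\
{\scriptstyle\pi}\big\downarrow\phantom{\scriptstyle\pi}
&&\big\downarrow\\
W&\longrightarrow&W_\Q.
\end{matrix}
\]
The vertical maps have the same homotopy fibre $\Phi$.  By
Lemma~\ref{alg}(2), the right-hand map is an isomorphism on $\pi_2$.
Hence $\Phi$ and $P$ are simply connected.  By the five lemma,
$P\to P_0$ is an isomorphism on rational homotopy groups, and so on
rational cohomology.  This proves the first assertion.

The homotopy groups of $\Phi$ are $\Q$-vector spaces.  So are its
reduced integral homology groups \cite[\S9]{FHT}.  By the Serre
spectral sequence, $\pi$ is an isomorphism on homology with
coefficients in $\Z/\ell$, for every prime $\ell$.  Regarding $\pi$ as
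an inclusion, we conclude that the groups $H_*(W,P;\Z)$ are
$\Q$-vector spaces.  The stable homotopy groups of spheres are finite
in positive degrees.  The Atiyah--Hirzebruch spectral sequence for
framed bordism therefore shows that the Hurewicz map is an isomorphism
\begin{equation}\label{fr}
\Omega^{\rm fr}_k(W,P)\simeq H_k(W,P;\Z)=H_k(W,P;\Q).
\end{equation}

The class $\tau$ is an integral combination of the fundamental classes
of the products $S^{k_1}\times\dots\times S^{k_m}$ contained in $W$.
So it comes from some $\tilde\tau\in\Omega^{\rm fr}_k(W)$.  Since
$\tau$ vanishes on $\ker\pi^*$, it lies in the image of $H_k(P,\Q)$.
By \eqref{fr}, the image of $\tilde\tau$ in $\Omega_k^{\rm fr}(W,P)$
is zero.  By exactness, $\tilde\tau$ comes from
$\Omega^{\rm fr}_k(P)$.
\end{proof}

\section{Removing the extra homology by surgery}\label{surgery}

We recall two facts about a map $\phi\colon X\to P$ from a closed
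stably framed $k$-manifold \cite[Chapters~1 and~5]{Wa}.
\begin{enumerate}
\item[(S1)]
An element of $\pi_{i+1}(P,X)$, with $i\le k-2$, determines a regular
homotopy class of immersions $S^i\times D^{k-i}\to X$.  The trace of
the surgery on an embedding in this class is a framed bordism
over~$P$.  If $2i<k$, the class contains an embedding.
\item[(S2)]
Let $2i=k\ge6$ and let $X$ be simply connected.  The class contains an
embedding if its self-intersection number vanishes.  For even $i$,
this number is half the homological self-intersection of the sphere.
For odd $i$, it lies in $\Z/2$ and vanishes on twice any element.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{manifold}]
Start with $(X,\phi)$ from Lemma~\ref{P}.  Surgeries as in (S1) do not
change $\phi_*[X]$.  Using them with $i=0,1$, we make $X$ connected
and simply connected.

Since $A$ satisfies Poincar\'e duality and $(\pi\phi)_*[X]=\tau$, the
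map $\phi^*\colon A\to H^*(X,\Q)$ is injective, and
\begin{equation}\label{split}
H^*(X,\Q)=A\oplus A^\perp
\end{equation}
with respect to the cup pairing.  Thus $\phi_*$ is surjective in
rational homology.  Its kernel $N_*$ is Poincar\'e dual to $A^\perp$.
Suppose that $N_*\ne0$, and let $i$ be the least degree with
$N_i\ne0$.  Then $2\le i\le k/2$.  We have $H_j(P,X;\Q)=0$ for
$j\le i$.  The relative Hurewicz theorem, applied to the
rationalizations, gives
\[
\pi_{i+1}(P,X)\otimes\Q\simeq H_{i+1}(P,X;\Q)\simeq N_i.
\]
So every element of $N_i$ has a nonzero multiple that comes from
$\pi_{i+1}(P,X)$.

We claim that surgery can be done on a sphere $S\subset X$
representing a nonzero element of $N_i$.  If $2i<k$, this follows from
(S1).  If $2i=k$ and $i$ is odd, it follows from (S2) after doubling
the element.  Let $2i=k$ with $i$ even.  The signature of the stably
framed manifold $X$ is zero.  By the classification of indefinite
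unimodular forms \cite[Chapter~II]{MH}, the form on $H^i(X,\Q)$ is
then hyperbolic.  The form on $A^i$ is hyperbolic by
Lemma~\ref{alg}(3).  By \eqref{split} and Witt cancellation, the form
on $N_i$ is hyperbolic too.  So $N_i$ contains a nonzero isotropic
vector, and (S2) applies to a multiple of it.  This proves the claim.

Let $X'$ be the result of the surgery and $Z$ its trace.  Up to
homotopy,
\[
X\cup D^{i+1}\simeq Z\simeq X'\cup D^{k-i}.
\]
Both cells have dimension at least $3$, so $X'$ is simply connected.
The first cell is attached along $S$, and lowers $b_i$ by one.  The
second is attached along a meridian sphere of $S$.  Some rational
$(k-i)$-cycle of $X$ has nonzero intersection number with $S$.  So the
meridian is rationally null-homologous in the complement of $S$, and
hence in $X'$.  The second cell therefore raises $b_{k-i}$ by one.  It
follows that the total Betti number of $X'$ is two less than that
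of~$X$.

After finitely many such steps $N_*=0$, and we put $f=\pi\phi$.
\end{proof}

\section{A map of small volume to a product of wedges}\label{hopf}

Fix $X$ and $f$ as in Proposition~\ref{manifold}, and identify
$H^*(X,\Q)$ with $A$.  Let $n$ be a large integer.  For each $j$ and
each $\sigma\in\Sigma_j$, choose a point $t_{j,\sigma}$ of the lattice
$\OO_j\subset K_j\otimes\R$ nearest to $ne_\sigma$.  Then
\begin{equation}\label{approx}
t_{j,\sigma}/n\to e_\sigma\qquad(n\to\infty).
\end{equation}

Let $S_{j,\sigma}$ be a round $k_j$-sphere of volume $1/n$, with base
point $*$.  Give $M=\prod_{j,\sigma}S_{j,\sigma}$ the product metric
$g_M$, and let $\omega_{j,\sigma}$ be the pullback to $M$ of the
volume form of $S_{j,\sigma}$.  Consider the subcomplex
\[
W'=\prod_{j=1}^m\;\bigvee_{\sigma\in\Sigma_j}S_{j,\sigma}\;\subset M.
\]
Every homomorphism between the top cohomology groups of two wedges of
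$k_j$-spheres is induced by a map.  So there is a product map
$\psi\colon W\to W'$ with
\begin{equation}\label{classes}
\psi^*[n\,\omega_{j,\sigma}]=x_j(t_{j,\sigma}).
\end{equation}
The open $k$-cells $\Delta$ of $W'$ are indexed by the tuples
$(\sigma_1,\dots,\sigma_m)$ with $\sigma_j\in\Sigma_j$.  Each has
volume $n^{-m}$.  By \eqref{tau}, the coefficient of $\Delta$ in
$(\psi f)_*[X]$ is
\[
D_\Delta=\Tr(t_{1,\sigma_1}\cdots t_{m,\sigma_m}).
\]
In $K_m\otimes\R$, the product $e_{\sigma_1}\cdots e_{\sigma_m}$
equals $e_{\sigma_m}$ if every $\sigma_j$ is the restriction of
$\sigma_m$, and is zero otherwise.  Hence \eqref{approx} gives
\begin{equation}\label{mass}
\sum_\Delta|D_\Delta|\vol(\Delta)\to d_m\qquad(n\to\infty).
\end{equation}

The next lemma is a form of Hopf's degree theorem.  Arguments of this
kind, and the subsequent pullback of the metric, are due to B.~White
\cite{Wh} and I.~Babenko \cite{Bab}; see also \cite{Br}.

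\begin{lemma}\label{F}
The map $\psi f$ is homotopic in $M$ to a smooth map
$F=(F_{j,\sigma})\colon X\to M$ with image in $W'$, such that
\begin{enumerate}
\item
each point of each open $k$-cell $\Delta$ has exactly $|D_\Delta|$
preimages;
\item
at each point of $X$, and for each $j$, at most one of the
differentials $dF_{j,\sigma}$, $\sigma\in\Sigma_j$, is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the $(k-1)$-skeleton of $W'$, which is simply connected.
Let $D\subset X$ be a closed $k$-ball, and let $X_0$ be the complement
of its interior.  Since $X_0$ has the homotopy type of a complex of
dimension less than $k$, we may assume after a homotopy that
$\psi f(X_0)\subset Y$.  The restriction to $D$ then defines an
element of $\pi_k(W',Y)\simeq H_k(W',Y;\Z)$, namely
$\sum D_\Delta\Delta$.

The same element is represented by a map of $D$ which, for each
$\Delta$, takes $|D_\Delta|$ disjoint open cells in the interior of
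$D$ diffeomorphically onto $\Delta$, and takes the remainder of $D$
to~$Y$.  A homotopy between these two maps of pairs sends $\partial D$
into $Y$, so it extends over $X_0$ with values in $Y$.  We obtain a
continuous map $f_1\colon X\to W'$, homotopic to $\psi f$, which is a
$|D_\Delta|$-sheeted smooth covering over each $\Delta$.

In each sphere $S_{j,\sigma}$, let $H$ be the open hemisphere opposite
to $*$.  Let $H'$ be a slightly larger closed cap not containing $*$.
Choose a smooth self-map of the sphere, homotopic to the identity,
which takes $H$ diffeomorphically onto the complement of $*$ and
collapses the rest to $*$.  Its differential vanishes outside $H$.
Let $R\colon M\to M$ be the product of these maps.

Let $E\subset X$ be the compact set of points sent by $f_1$ into the
product of the $m$ caps $H'$ in one of the cells $\Delta$.  The map
$f_1$ is smooth near $E$.  Approximate it by a smooth map
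$f_2\colon X\to M$ equal to $f_1$ on $E$.  We take $f_2$ so close to
$f_1$ that the two are homotopic, and that a component of $f_2(x)$
lies in $H$ only if the same component of $f_1(x)$ lies in $H'$.  Put
$F=R\circ f_2$.

For each $j$, at most one component of $f_2(x)$ with first index $j$
lies in $H$.  This gives $F(X)\subset W'$ and property~(2).  If
$F(x)\in\Delta$, then $x\in E$, and so $f_2(x)=f_1(x)$.  Since $R$
maps the product of the $m$ hemispheres in $\Delta$ bijectively onto
$\Delta$, property~(1) follows.
\end{proof}

\section{Bounding the stable norm below by the $\ell^1$-norm}
\label{metric}

Fix any smooth metric $g_0$ on $X$, and for $s>0$ put
\begin{equation}\label{gs}
g_s=F^*g_M+s\,g_0.
\end{equation}
This is a smooth Riemannian metric, for which $F$ is $1$-Lipschitz.
The $(k-1)$-skeleton of $W'$ has zero $k$-dimensional measure.  So the
area formula and Lemma~\ref{F}(1) give
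\begin{equation}\label{volume}
\lim_{s\to0}\vol(g_s)=\sum_\Delta|D_\Delta|\vol(\Delta).
\end{equation}

\begin{proposition}\label{stable}
Let $0<\varepsilon<1$.  If $n$ is sufficiently large, then for all
$s>0$ and $0<p<k$, every nonzero integer class $u\in H_p(X,\R)$
satisfies
\[
\|u\|_{g_s}\ge\frac{1-\varepsilon}{\delta}\,\min_{I:\,k_I=p}d(I).
\]
\end{proposition}

\begin{proof}
Since $H^p(X,\Q)=\bigoplus_{k_I=p}A_I$, the class $u$ is nonzero on
some $A_I$.  Let $l=\max I$.  For $t\in\OO_l$, the class $x_I(t)$ is
the product of $x_l(t)$ and the classes $x_j(1)$ with
$j\in I\setminus\{l\}$.  It is therefore an integer class on $X$.
Hence there is a nonzero $y\in\OO_l^\vee$ with
\begin{equation}\label{y}
\langle x_I(t),u\rangle=\sum_{\rho\in\Sigma_l}\rho(y)\rho(t)
\qquad(t\in K_l\otimes\R).
\end{equation}
For $\rho\in\Sigma_l$ and $j\le l$, write $\rho_j$ for the restriction
of $\rho$ to $K_j$.  Consider the closed $p$-form
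\[
\Omega=\sum_{\rho\in\Sigma_l}\sgn\rho(y)\,
\bigwedge_{j\in I}\omega_{j,\rho_j}
\]
on $M$.  Each summand is a simple form of unit norm, and different
summands contain different factors $\omega_{l,\rho}$.  By
Lemma~\ref{F}(2), at most one summand has nonzero pullback at any
given point of $X$.  As $F$ is $1$-Lipschitz, the comass of
$F^*\Omega$ is at most $1$.

By \eqref{classes} and Lemma~\ref{alg}(1), the form $F^*\Omega$
represents $x_I(w)$, where
\[
w=\sum_{\rho\in\Sigma_l}\sgn\rho(y)\prod_{j\in I}
\frac{t_{j,\rho_j}}{n}.
\]
By \eqref{approx}, the product tends to $e_\rho$ as $n\to\infty$.
There are only finitely many sets $I$ and finitely many patterns of
signs.  So for all $n$ beyond a bound independent of $u$, we have
$|\rho(w)-\sgn\rho(y)|\le\varepsilon$ for every $\rho$.  Now \eqref{y}
and Lemma~\ref{l1} give
\[
\|u\|_{g_s}\ge\langle[F^*\Omega],u\rangle
=\sum_\rho\rho(y)\rho(w)
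\ge(1-\varepsilon)\sum_\rho|\rho(y)|
\ge(1-\varepsilon)\frac{d_l}{\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Take $X$ from Proposition~\ref{manifold}.  It has type
$(k_1,\dots,k_m)$, since $x_1(1)\cdots x_m(1)$ evaluates to $d_m\ne0$
on $[X]$.  Inequality \eqref{betti} follows from Lemma~\ref{alg}(1).
For \eqref{estimates}, use the metric \eqref{gs}, first choosing $n$
large and then $s$ small.  The volume is bounded by \eqref{mass} and
\eqref{volume}, and the systoles by Proposition~\ref{stable}.
\end{proof}

\section{Choice of fields and proof of main theorem}\label{last}

The upper bounds in Theorems~\ref{main} and~\ref{multi} follow from
Theorem~\ref{upper} with $h=[X]$, whose stable norm is $\vol(g)$.

For the lower bound in Theorem~\ref{multi}, let $d_j$ be the largest
power of $2$ not exceeding $\beta_j/m$ when $j<m$, and put
$d_m=d_{m-1}$.  Then $d_j\ge2$, and $d_j=d_i$ whenever $k_j=k_i$.
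Apply Theorem~\ref{examples} to the fields of these degrees in the
tower.  By the hypothesis on the partition, the only sets $I$ with
$k_I=k_j$ are singletons, and they all have $d(I)=d_j$.  Hence
$b_{k_j}(X)\le md_j\le\beta_j$.  Letting $\varepsilon\to0$ in
\eqref{estimates}, we find that the supremum is at least
\[
\delta^{-m}d_1\cdots d_{m-1}\ge
\delta^{-m}(2m)^{1-m}\beta_1\cdots\beta_{m-1}.
\]

Finally, let the partition be as in Theorem~\ref{main}, and let
$b\ge2^{m+1}$.  Let $d\ge2$ be the largest power of $2$ with
$2^md\le b$.  Apply Theorem~\ref{examples} with every $K_j$ equal to
the field of degree $d$ in the tower.  By \eqref{betti}, we have
$b_{k_j}(X)\le2^md\le b$ for each $j$.  For $0<\varepsilon<1$, the
metric $g$ of \eqref{estimates} satisfies
\[
\begin{aligned}
\frac{\prod_{j=1}^m\stsys_{k_j}(g)}{\vol(g)}
&\ge\frac{\big((1-\varepsilon)\,d/\delta\big)^m}{(1+\varepsilon)\,d}\\
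&=\frac{(1-\varepsilon)^m}{(1+\varepsilon)\,\delta^m}\;d^{m-1}\\
&\ge\frac{(1-\varepsilon)^m}{(1+\varepsilon)\,\delta^m\,2^{m^2-1}}
\;b^{m-1}.
\end{aligned}
\]
This is the lower bound in \eqref{maineq}.\qed

\end{document}
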